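\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Eg}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sM}{\mathcal M}
\newcommand{\mth}{\sM_\theta}
\newcommand{\yth}{Y_\theta}
\newcommand{\rA}[1]{(\mathrm A_{#1})}
\newcommand{\rB}[1]{(\mathrm B_{#1})}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\SL}{SL}

\title[Economic models of terminal singularities]{Economic models of terminal singularities in dimension three and their GIT chambers}
\author{Claude}
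\date{Autonomous unpublished manuscript}
\keywords{the McKay correspondence, terminal singularities, economic resolutions}
\subjclass[2020]{14E15, 14E16, 14L24}

\begin{document}

\begin{abstract}
Jung proved that the economic resolution of a 3-fold terminal quotient singularity is the birational component of a moduli space of $G$-constellations, for one recursively defined chamber of stability parameters. We find all generic parameters with this property, and all those for which the economic resolution is the whole moduli scheme. We then drop the hypothesis that the singularity is a quotient. For every 3-fold terminal singularity, a moduli space of constellations on the index one cover is a Gorenstein canonical 3-fold which is a flat limit of economic resolutions. We find all generic parameters giving this model as well.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

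When a finite group $G$ acts on an affine variety $W$, the McKay correspondence leads one to look for good birational models of $W/G$ among moduli spaces of equivariant sheaves. A \emph{$G$-constellation} is a $G$-equivariant coherent sheaf on $W$ whose sections form the regular representation. An additive function $\theta$ on representations of $G$ with $\theta(\C[G])=0$ defines a notion of stability. If $\theta$ is \emph{generic}, meaning that semistability implies stability, then the $\theta$-stable constellations have a fine moduli space $\mth(W)$ \cite{King,CI}. Write $\mth=\mth(\C^3)$. For $G\subset\SL_3(\C)$ these spaces are exactly the projective crepant resolutions of $\C^3/G$ \cite{BKR,CI,Yam}.

Now let $G$ be of type $\frac1r(1,a,b)$, where $a,b$ are coprime positive integers and $r=a+b$. Then $X=\C^3/G$ is terminal, and the role of a crepant resolution is played by the \emph{economic resolution} $\varphi\colon Y\to X$, for which
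\begin{equation}\label{eq:K}
K_Y=\varphi^*K_X+\sum_{0<i<r}\frac ir\,E_i .
\end{equation}
The closure $\yth\subset\mth$ of the torus $T=(\C^\times)^3/G$ is the \emph{birational component} \cite{CMT}. K\k{e}dzierski \cite{Ked14} found a cone of parameters for which $Y$ is the normalization of $\yth$. Jung \cite{Jung} proved that $Y\cong\yth$ for these parameters, and conjectured that $\mth$ is then irreducible. He extended the method to some other cyclic groups in \cite{Jung2}. The $G$-Hilbert scheme, which is in general a different model, is studied in \cite{Ked11,ISS,Kai}.

Jung's theorem raises two questions. Which parameters give the economic resolution? And what happens for terminal singularities that are not quotients? We answer both.

Put $I=\Z/r\Z$, and let $\theta_i$ be the value of $\theta$ on the character of weight $i\in I$. There are numbers $f_i$, unique up to a common constant, with
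\[
\theta_i=f_{i-a}-f_i .
\]
They are distinct when $\theta$ is generic. Let $P_k\subset I$ be the set of indices of the $k$ largest ones. We call $P_1\subset\dots\subset P_{r-1}$ the \emph{flag} of $\theta$. Define $c$ by $0<c<r$ and $ac\equiv1\pmod r$, and set
\[
w_k(i)=\bigl|P_k\cap\{i,i+a,\dots,i+(c-1)a\}\bigr|,\qquad s_k=\max_{i\in I}w_k(i).
\]
The mean of $w_k$ is $kc/r$, so $s_k\ge\lceil kc/r\rceil$. An \emph{arc} is a nonempty proper subset of $I$ of the form $\{i,i+a,\dots,i+la\}$. We say that $\theta$, or its flag, is
\begin{itemize}
\item \emph{balanced} if $s_k=\lceil kc/r\rceil$ for all $0<k<r$;
\item \emph{single-peaked} if $J_k=\{i\mid w_k(i)=s_k\}$ is an arc for all $0<k<r$.
\end{itemize}
All isomorphisms below are over $X$.

\begin{Thm}\label{thm:A}
Let $G$ be of type $\frac1r(1,a,r-a)$, let $Y$ be the economic resolution of $X=\C^3/G$, and let $\theta$ be generic.
\begin{enumerate}
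\item The normalization of $\yth$ has exactly one exceptional divisor for each pair of integers $(k,s)$ with $0<k<r$ and $kc/r<s\le s_k$. Its discrepancy is $s-kc/r$.
\item $\yth\cong Y$ if and only if $\theta$ is balanced. The number of balanced flags is the product of the indices of the $r-1$ singular points blown up in the construction of $Y$.
\item $\mth\cong Y$ as schemes if and only if $\theta$ is balanced and single-peaked.
\end{enumerate}
The parameter $\theta^*$ with $\theta^*_i=a-r$ for $0\le i<a$ and $\theta^*_i=a$ for $a\le i<r$ is generic, balanced and single-peaked.
\end{Thm}

K\k{e}dzierski's cone satisfies both conditions, so Jung's theorem and his conjecture are special cases (Remark~\ref{rem:Ked}). The conditions in (ii) and (iii) already differ for $r=4$.

An arbitrary 3-fold terminal singularity of index $r\ge2$ is $X=W/G$, where $G\cong\Z/r\Z$ and the index one cover $W$ is a hypersurface in $\C^4$. The action has type $\frac1r(1,a,r-a,0)$, except for the series $cAx/4$, where it has type $\frac14(1,1,3,2)$ and we put $a=1$.

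\begin{Thm}\label{thm:B}
Let $X=W/G$ be any germ of a 3-fold terminal singularity of index $r\ge2$, and put $Y=\sM_{\theta^*}(W)$.
\begin{enumerate}
\item $Y$ is irreducible, normal and Gorenstein, with canonical singularities. The projective morphism $\varphi\colon Y\to X$ is an isomorphism away from the singular point, and \eqref{eq:K} holds with effective integral exceptional divisors $E_i$.
\item For every $G$-equivariant deformation $\{W_\beta\}$ of $W$, the spaces $\sM_{\theta^*}(W_\beta)$ form a flat family. If $W_\beta$ is smooth, then $\sM_{\theta^*}(W_\beta)$ is the economic resolution of $W_\beta/G$.
\item Let $\theta$ be generic for the action on $\C^4$. If $X$ is not of type $cAx/4$, then $\mth(W)\cong Y$ if and only if $\theta$ is balanced and single-peaked. If $X$ is of type $cAx/4$, then $\mth(W)\cong Y$ if and only if three of the four $\theta_i$ have the same sign.
\end{enumerate}
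\end{Thm}

Equivariant smoothings of $W$ always exist \cite[(6.4)]{Reid}, so $Y$ is a flat limit of economic resolutions. We call it the \emph{economic model} of $X$. Outside the quotient case the $E_i$ need not be reduced, and ``canonical'' cannot be replaced by ``terminal'' (Example~\ref{eg:sharp}). Gorenstein terminal models were constructed by Hayakawa \cite{Hay} using explicit blowups. The model here is a moduli space and commutes with deformations.

We outline the proof. The first weighted blowup of $\C^3/G$ has three charts. We show that the moduli space has three corresponding open sets, by comparing the kernel and the cokernel of multiplication by $x$. On two of these sets a constellation can be contracted to a representation of a smaller McKay quiver. This is the operation behind K\k{e}dzierski's $L$- and $R$-bricks and Jung's round down functions. The contraction loses one commutativity relation, and the single-peaked condition is what makes the loss harmless. We therefore run the induction with some relations omitted. Theorem~\ref{thm:B} follows by cutting out $\mth(W)$ in $\mth(\C^4)$ and using a general anticanonical section of $X$.

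Two further ideas are borrowed. Flags are the Weyl chambers of type $A_{r-1}$, used in \cite[Section 5]{Jung} following Kronheimer \cite{Kr}. Recording a family by the orders of vanishing of its arrows is the method of Logvinenko \cite{Log}.

\subsubsection*{\bf Layout of this article}
Section~\ref{sec:flags} attaches constellations to flags and shows that our conditions are necessary. Section~\ref{sec:blowup} treats one weighted blowup. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:main} and~\ref{sec:hyper}. Section~\ref{sec:examples} contains examples.

\section{$G$-constellations and flags}\label{sec:flags}

Until the end of Section~\ref{sec:main}, the group $G$ has type $\frac1r(1,a,b)$. We represent $I$ by $\{0,\dots,r-1\}$. A statement in square brackets has value $1$ if it is true and $0$ otherwise.

\subsection{Moduli spaces of $G$-constellations}
The McKay quiver has vertex set $I$ and arrows
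\[
x_i\colon i\to i+1,\qquad y_i\colon i\to i+a,\qquad z_i\colon i+a\to i .
\]
Note that $z_i$ is indexed by its head. A \emph{representation} assigns a scalar to each arrow, and isomorphisms rescale the basis vectors at the vertices. The $G$-constellations are the representations satisfying
\begin{align*}
\rA i\qquad& x_iy_{i+1}=y_ix_{i+a},\\
\rB i\qquad& z_ix_i=x_{i+a}z_{i+1},\\
(\mathrm C)\qquad& y_0z_0=y_1z_1=\dots=y_{r-1}z_{r-1}.
\end{align*}
A subset $S\subset I$ is \emph{closed} if no nonzero arrow goes from $S$ to its complement. Put $\theta(S)=\sum_{i\in S}\theta_i$. A representation is \emph{$\theta$-semistable} (resp.\ \emph{$\theta$-stable}) if $\theta(S)\ge0$ (resp.\ $\theta(S)>0$) for every nonempty proper closed $S$. This makes sense without the relations.

For generic $\theta$, the scheme $\mth$ is the quotient of the stable constellations by a free action of $(\C^\times)^{r-1}$. It is projective over $X$ and isomorphic to $X$ away from the origin; see \cite{King} and \cite[Section 2]{Jung}. The torus $T$ is the locus where all arrows are nonzero. A constellation is \emph{coherent} if it is a limit of constellations with all arrows nonzero. Thus the points of the variety $\yth$ are the stable coherent constellations.

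Let $\Gamma$ be a set of arrows forming a spanning tree of the underlying graph. Let $D(\Gamma)$ be the affine scheme of constellations in which the arrows of $\Gamma$ equal $1$. Its stable locus is the open subscheme of $\mth$ on which these arrows are nonzero.

\subsection{Flags}
We regard the pair $y_i,z_i$ as the \emph{edge} $i$, directed from $i$ to $i+a$. The edges form a single cycle, whose proper intervals are the arcs. A nonempty proper subset $S$ is entered and left by the same positive number of edges, and
\begin{equation}\label{eq:cut}
\theta(S)=\sum_{i\text{ enters }S}f_i-\sum_{i\text{ leaves }S}f_i .
\end{equation}
The set $S$ is closed under the $y$- and $z$-arrows exactly when $z_i=0$ on the entering edges and $y_i=0$ on the leaving edges. Given two distinct edges, there is a unique arc entered by the first and left by the second.

\begin{Lem}\label{lem:flag}
Let $\theta$ be generic. Then the $f_i$ are distinct. Let $P\subset I$ have $k$ elements, $0<k<r$, and let $F$ be a constellation with $y_i\ne0$ exactly for $i\in P$ and $z_i\ne0$ exactly for $i\notin P$. If $P=P_k$, then $F$ is stable. The converse holds if all $x_i$ vanish.
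\end{Lem}
\begin{proof}
For $\lambda\in\Q$, the constellation $x_i=0$, $y_i=[f_i>\lambda]$, $z_i=[f_i<\lambda]$ is semistable by \eqref{eq:cut}. If two of the $f_i$ equal $\lambda$, it is decomposable, contrary to genericity.

A closed subset of $F$ is entered only by edges in $P$ and left only by edges outside $P$. If all $x_i$ vanish, every arc with this property is closed. The remaining claims follow from \eqref{eq:cut}.
\end{proof}

The lattice $M$ of invariant Laurent monomials has basis $yz$, $z^r$, $xz^c$. Let $L$ be its dual, so that $X$ is given by $\sigma_+=\Cone(e_1,e_2,e_3)$. The points $v\in L$ with $v(yz)=1$ are
\[
u(k,s)=\Bigl(s-\frac{kc}r,\ 1-\frac kr,\ \frac kr\Bigr),\qquad k,s\in\Z,
\]
where $k=v(z^r)$ and $s=v(xz^c)$. The rays of the economic resolution are $e_1$ and $u_k=u(k,\lceil kc/r\rceil)$ for $0\le k\le r$. Here $u_0=e_2$, $u_r=e_3$ and $u_b=\frac1r(1,a,b)$.

For any $P\subset I$ put $w_P(i)=|P\cap\{i,i+a,\dots,i+(c-1)a\}|$ and $\xi^P_i=\max w_P-w_P(i)$. The numbers $\xi^P_i$ are characterized by
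\begin{equation}\label{eq:xi}
\xi^P_i-\xi^P_{i+a}=[i+1\in P]-[i\in P],\qquad \min_i\xi^P_i=0 .
\end{equation}
Hence, for an integer $s\ge\max w_P$, the formulas
\begin{equation}\label{eq:family}
x_i=\tau^{s-w_P(i)},\qquad y_i=\tau^{[i\notin P]},\qquad z_i=\tau^{[i\in P]}
\end{equation}
define a family of constellations over the $\tau$-line. For $\tau\neq0$ it is the one parameter subgroup $u(|P|,s)$ of $T$. When $s=\max w_P$ we call it the \emph{family of $P$}; we then write $v(P)=u(|P|,s)$ and let $F(P)$ be the fibre at $\tau=0$.

Call $P$ \emph{balanced} if $\max w_P=\lceil|P|c/r\rceil$. Equivalently $\sum_i\xi^P_i<r$, or again $v(P)$ is a ray of the economic resolution.

\begin{Rem}\label{rem:sym}
We use two symmetries. The first translates the labels in $I$. The second interchanges $y$ with $z$ and $a$ with $b$. It reverses each edge, renames the edge $i$ as $i+a$, negates $f$, and interchanges the relations of types A and B. It preserves the families \eqref{eq:family}, with $P$ replaced by the complementary set of edges. So both symmetries preserve the balanced and single-peaked conditions.
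\end{Rem}

\subsection{The fibre over the origin}

\begin{Prop}\label{prop:rays}
For generic $\theta$, the exceptional rays of the normalization of $\yth$ are the $u(k,s)$ with $0<k<r$ and $kc/r<s\le s_k$. They give distinct surfaces in $\yth$.
\end{Prop}
\begin{proof}
Let $v\in L$ be primitive and interior to $\sigma_+$. By properness, the one parameter subgroup $v$ has a limit $F\in\yth$. The vector $v$ spans a ray exactly when the $T$-orbit of $F$ has dimension two. In that case $v$ is determined by the stabilizer of the orbit, which gives the last assertion.

Consider the closed walks along nonzero arrows of $F$, where an arrow may be traversed backwards and then counts as an inverse. Their monomials generate a subgroup $M_F\subset M$. The stabilizer of $F$ in $T$ is the annihilator of $M_F$. So $v(M_F)=0$, and the orbit has dimension $\operatorname{rank}M_F$.

Suppose that this rank is two. We claim that $v(yz)=1$. Label $(m,n)\in\Z^2$ by the vertex $m+an$, and draw nonzero $x$-arrows horizontally and nonzero $y$- and $z$-arrows vertically. This gives a subgraph of the square grid, periodic under
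\[
\Lambda=\{(m,n)\mid m+an\equiv0\bmod r\}\cong M/\langle yz\rangle .
\]
Since $F$ is stable, its nonzero arrows connect all vertices. So the components of the subgraph are indexed by $\Lambda/\Lambda_F$, where $\Lambda_F$ is the image of $M_F$. As $v(yz)>0$, the group $\Lambda_F$ has rank two. Each component therefore contains doubly infinite periodic paths in two independent directions, and any two components must meet. Thus $\Lambda_F=\Lambda$, so $M$ is generated by $M_F$ and $yz$. Since $v$ is primitive, $v(yz)=1$.

Now let $v=u(k,s)$ with $0<k<r$ and $s>kc/r$. Pull the universal family back to the $\tau$-line and choose bases so that all arrows equal $1$ at $\tau=1$. Each arrow is then a power of $\tau$. The values of $yz$, $z^r$ and $xz^c$ show that the family is \eqref{eq:family} for some $P$ with $|P|=k$.

If $s=\max w_P$, then $M_F$ contains $y^kz^{k-r}$ and a monomial of degree one in $x$, so it has rank two. If $s>\max w_P$, all $x_i$ vanish in $F$ and the rank is one. In the latter case $P=P_k$ by Lemma~\ref{lem:flag}, so $s>s_k$. Conversely, if $s>s_k$, then \eqref{eq:family} with $P=P_k$ is stable at $\tau=0$, so we are in the latter case.
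\end{proof}

\begin{Prop}\label{prop:extra}
Let $\theta$ be generic and $0<k<r$. If $J_k$ consists of $m$ maximal arcs, then the fibre of $\mth\to X$ over the origin has dimension at least $m+1$. In particular, $\mth$ is reducible if $\theta$ is not single-peaked.
\end{Prop}
\begin{proof}
Note that $J_k\ne I$, since $kc/r\notin\Z$. Choose arbitrary nonzero $y_i$ for $i\in P_k$ and $z_i$ for $i\notin P_k$, and set the other $y_i,z_i$ to zero. If $w_k(i)=w_k(i+a)$, the relations $\rA i$ and $\rB i$ say that $x_{i+a}$ is a prescribed nonzero multiple of $x_i$. Otherwise they say that $x$ vanishes at whichever of $i,i+a$ has the smaller value of $w_k$. So we may put $x_i=0$ outside $J_k$ and choose one $x_i$ freely on each maximal arc of $J_k$.

These constellations depend on $r+m$ parameters. They are stable by Lemma~\ref{lem:flag}, and $x^r,y^r,z^r$ act on them as zero. Dividing by $(\C^\times)^{r-1}$ gives the bound. For $m\ge2$ they cannot all lie in $\yth$, whose fibre has dimension two.
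\end{proof}

\section{Weighted blowups and contractions}\label{sec:blowup}

Recall the recursive construction of the economic resolution \cite{Reid}, \cite[Section 3]{Jung}. Subdividing $\sigma_+$ at $u_b$ gives the cones
\[
\sigma_1=\Cone(u_b,e_2,e_3),\quad\sigma_2=\Cone(e_1,u_b,e_3),\quad\sigma_3=\Cone(e_1,e_2,u_b).
\]
The first is smooth, with coordinates $x^r,y/x^a,z/x^b$. The second has type $\frac1a(1,-b,b)$, with eigencoordinates
\begin{equation}\label{eq:coords}
xy^{-1/a},\qquad y^{r/a},\qquad zy^{-b/a}.
\end{equation}
The third is obtained by interchanging $y,a$ with $z,b$. The economic fan consists of $\sigma_1$ and the economic fans of $\sigma_2$ and $\sigma_3$.

\begin{Lem}\label{lem:interval}
A set $P\subset I$ with $b$ elements is balanced if and only if it is a translate of $\{0,\dots,b-1\}$.
\end{Lem}
\begin{proof}
We have $\sum_i\xi^P_i\equiv-bc\equiv1\pmod r$. So $P$ is balanced exactly when $\xi^P_i=[i=r-1]$ after a translation. By \eqref{eq:xi} this means $P=\{0,\dots,b-1\}$.
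\end{proof}

For the rest of this section, assume that the $f_i$ are distinct and that $P_b=\{0,\dots,b-1\}$. We do not assume that $\theta$ is generic. Call the edges in $P_b$ \emph{high} and the others \emph{low}. An arrow is \emph{forward} if its head is larger than its tail. The forward arrows are
\[
x_0,\dots,x_{r-2},\qquad y_0,\dots,y_{b-1},\qquad z_b,\dots,z_{r-1},
\]
and they are exactly the nonzero arrows of $F(P_b)$. The \emph{forward relations} are $\rA i$ for $0\le i\le b-2$ and $\rB i$ for $b\le i\le r-2$.

\subsection{Three open sets}

\begin{Prop}\label{prop:cover}
Let $F$ be a $\theta$-semistable representation satisfying the forward relations and at least one of $\rA{b-1}$, $\rA{r-1}$. Then all forward $x$-arrows, or all forward $y$-arrows, or all forward $z$-arrows of $F$ are nonzero.
\end{Prop}
\begin{proof}
Let $\psi$ be the parameter obtained by taking $f=1$ on high edges and $f=0$ on low edges. This is the parameter $\psi$ of \cite{Jung}; explicitly $\psi_i=[i\ge a]-[i<b]$. An initial segment of $I$ is entered only by low edges and left only by high edges. So
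\begin{equation}\label{eq:initial}
\theta(\{0,\dots,n-1\})<0\ \text{ and }\ \psi(\{0,\dots,n-1\})<0\quad\text{for }0<n<r .
\end{equation}

Let $F^+$ be obtained from $F$ by setting all non-forward arrows to zero. A subquotient $N$ of $F^+$ is a difference of two nested closed subsets, with the arrows between its vertices. Let $K(N)$ be the set of vertices of $N$ at which no nonzero $x$-arrow of $N$ starts, and $Q(N)$ the set at which none ends. Both are nonempty if $N$ is. The forward relations show that $K(N)$ and $N\setminus Q(N)$ are closed in $N$. Put
\[
\epsilon(N)=\psi(K(N))-\psi(Q(N)).
\]
This is the sum of $\psi_{i+1}-\psi_i$ over the nonzero arrows $x_i$ of $N$. Hence
\begin{equation}\label{eq:eps}
\epsilon(N)=[x_{a-1}\text{ is nonzero in }N]+[x_{b-1}\text{ is nonzero in }N].
\end{equation}
In particular, the sum of $\epsilon$ over disjoint subquotients is at most $2$. We need two more observations.

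\smallskip
(a) \emph{If an arc $A$ is closed in $F^+$ and $\psi(A)<0$, then $r-1\in A$, $0\notin A$, and $x_{r-1}\ne0$ in $F$.} Indeed, $A$ is entered by a low edge and left by a high edge. So $\theta(A)<0$, and $A$ is not closed in $F$. The $y$-arrow and the $z$-arrow pointing out of $A$ are both forward, so the offending arrow is $x_{r-1}$.

(b) \emph{Suppose that $r-1\in N$ and $a-1,b-1\notin K(N)$. Then $\{r-1\}$ is a maximal arc of $K(N)$, and $K(N)\setminus\{r-1\}$ is closed in $N$. If $N$ is moreover $\psi$-semistable with $\psi(N)=0$, then $\epsilon(N)\ge1$.} This holds because $b-1$ and $a-1$ are the neighbours of $r-1$ on the cycle of edges, and $\psi_{r-1}=1$.

\smallskip
\noindent\textbf{Step 1: $F^+$ is $\psi$-semistable.}
Suppose not. Let $S\subset S'$ be the smallest and the largest closed subsets of $F^+$ minimizing $\psi$, and put $R=I\setminus S'$. Then $S$ and $R$ are nonempty. The function $\psi$ is negative on nonzero quotients of $S$ and positive on nonempty closed subsets of $R$, and $S'\setminus S$ is $\psi$-semistable of value zero. In particular,
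\begin{equation}\label{eq:HN}
\psi(Q(S))\le-1,\qquad\psi(K(R))\ge1 .
\end{equation}

Suppose that a maximal arc $A$ of $K(S)$ has $\psi(A)<0$. It is closed in $F^+$, so (a) gives $r-1\in A$ and $x_{r-1}\ne0$. The vertex $r-1$ is entered by a high edge and left by a low edge, so it is not an end of $A$. Hence $a-1,b-1\in A$, and $x_{a-1}=x_{b-1}=0$. The part of $A$ preceding $r-1$ has $\psi=-1$, and by (a) it is not closed in $F^+$. Thus $y_{b-1}\ne0$, and $\rA{b-1}$ fails.

Dually, suppose that a maximal arc $B$ of $Q(R)$ has $\psi(B)>0$. Applying (a) to its complement gives $0\in B$ and $x_{r-1}\ne0$. The vertex $0$ is entered by a low edge and left by a high edge, so $B$ contains its neighbours $b$ and $a$. Again $x_{a-1}=x_{b-1}=0$. Applying (a) to the complement of the part of $B$ following $0$ gives $y_0\ne0$. So $\rA{r-1}$ fails.

If either arc exists, then $\epsilon(S)=\epsilon(R)=0$ by \eqref{eq:eps}. Then \eqref{eq:HN} gives $\psi(K(S))<0<\psi(Q(R))$, so both exist, contrary to the hypothesis. Hence neither exists. Now \eqref{eq:HN} gives $\epsilon(S),\epsilon(R)\ge1$, and therefore
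\[
\epsilon(S)=\epsilon(R)=1,\qquad\epsilon(S'\setminus S)=0,\qquad\psi(K(S))=0,\qquad\psi(K(R))=1 .
\]
Each of $x_{a-1},x_{b-1}$ is nonzero in $S$ or in $R$. So (b) applies to whichever of $S$, $S'\setminus S$, $R$ contains $r-1$. This is not $S$, since all maximal arcs of $K(S)$ have $\psi=0$. It is not $S'\setminus S$, where $\epsilon=0$. So it is $R$, and $K(R)\setminus\{r-1\}$ is closed in $R$ with $\psi=0$, hence empty. Thus $R=\{n,\dots,r-1\}$ for some $0<n<r$.

The initial segment $S'$ is closed in $F^+$, and no non-forward arrow can leave it. So it is closed in $F$, contradicting \eqref{eq:initial}.

\smallskip
\noindent\textbf{Step 2: the stable factors.}
Take a Jordan--H\"older filtration of $F^+$ with respect to $\psi$. Suppose that a factor $N$ has a nonzero $x$-arrow. By stability $\psi(K(N))\ge1$ and $\psi(Q(N))\le-1$. So equality holds in both, and $x_{a-1},x_{b-1}$ are nonzero in $N$. By (b) the factor containing $r-1$ has $\epsilon\ge1$, so it is $N$. As before $K(N)=\{r-1\}$, so $N=\{n,\dots,r-1\}$ with $x_n,\dots,x_{r-2}$ nonzero. Since $\psi(N)=0$, \eqref{eq:initial} forces $n=0$. Thus all forward $x$-arrows are nonzero.

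Otherwise, setting all $x$-arrows of $F^+$ to zero does not change the factors, so the result is still $\psi$-semistable. If a forward $y_i$ and a forward $z_j$ both vanished, the arc entered by $j$ and left by $i$ would be closed in it with $\psi=-1$. So all forward $y$-arrows or all forward $z$-arrows are nonzero.
\end{proof}

\subsection{Contraction}
Let $G'$ be the group of type $\frac1a(1,-b,b)$, and put $I'=\Z/a\Z$. Write $\bar\imath\in I'$ for the class of an integer $i$. The forward $y$-arrows form $a$ disjoint paths, one for each class. Given a representation $F$ with $y_0=\dots=y_{b-1}=1$, define its \emph{contraction} $F'$, a representation of the McKay quiver of $G'$, by
\[
x'_{\bar\imath}=x_i\quad(0\le i<a),\qquad y'_{\bar\imath}=y_i,\quad z'_{\bar\imath}=z_i\quad(b\le i<r).
\]
Define $\theta'$ by $f'_{\bar\imath}=f_i$ for $b\le i<r$. For $P\supset P_b$ let $P'$ be the image of $P\setminus P_b$ in $I'$. The flag of $\theta'$ consists of the sets $(P_k)'$ with $b<k<r$.

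The free orbit of $(x,y,z)$ has arrows $x_i=x$, $y_i=y$, $z_i=z$. Multiplying the $i$th basis vector by $y^{i/a}$ shows that it contracts to the free $G'$-orbit of the point \eqref{eq:coords}. So contraction induces the usual identification of $T$ with the torus of the chart $\sigma_2$.

\begin{Lem}\label{lem:sets}
Let $P_b\subsetneq P\subsetneq I$. Then $F(P)'=F(P')$ and $v(P)=v(P')$. In particular, $P$ is balanced if and only if $P'$ is. If the zero set of $\xi^P$ is an arc, so is that of $\xi^{P'}$.
\end{Lem}
\begin{proof}
By \eqref{eq:xi}, $\xi^P_i$ depends only on $\bar\imath$ for $0\le i\le r-2$, and $\xi^P_{r-1}\ge\xi^P_{a-1}$. So $\xi^P$ attains the value zero on $\{0,\dots,a-1\}$. The contraction of the family of $P$ consists of $G'$-constellations, so its exponents satisfy \eqref{eq:xi} for $P'$. It is therefore the family of $P'$. For the last claim, note that the cyclic order of $I'$ along its edges is the one induced on $\{0,\dots,a-1\}$ by the edges of $I$.
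\end{proof}

\begin{Def}
A relation $\rA i$ or $\rB i$ is \emph{idle} if both of its sides vanish on $F(P_k)$ for every $0<k<r$. A \emph{weak system} is obtained from the full set of relations by omitting at most one idle relation of type A and at most one idle relation of type B.
\end{Def}

This notion is invariant under the symmetries of Remark~\ref{rem:sym}. Evaluating on $F(P_b)$ shows that forward relations are never idle. So Proposition~\ref{prop:cover} applies to the semistable solutions of any weak system.

\begin{Lem}\label{lem:contract}
Fix a weak system, and impose $y_0=\dots=y_{b-1}=1$.
\begin{enumerate}
\item Modulo these equations, every arrow is a monomial in the primed arrows.
\item If a solution $F$ is $\theta$-semistable, then $F'$ is $\theta'$-semistable.
\item If $a\ge2$ and $\theta$ is single-peaked, then the ideal of these equations contains a weak system for $G'$ and $\theta'$.
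\end{enumerate}
\end{Lem}
\begin{proof}
The forward relations of type A give $x_i=x'_{\bar\imath}$ for $0\le i\le r-2$. Relation (C) gives $z_i=y_bz_b$ for $i<b$. The relations $\rA{b-1}$ and $\rA{r-1}$ become
\begin{equation}\label{eq:wrap}
x_{r-1}=x_{b-1}y_b\quad\text{and}\quad x_{r-1}=y_{r-1}x_{a-1},
\end{equation}
and at least one of them is present. This proves (i). It also shows that the preimage in $I$ of a closed subset of $F'$ is closed in $F$. By \eqref{eq:cut}, the value of $\theta$ on the preimage is the value of $\theta'$ on the subset. This proves (ii).

For (iii), relation (C) for $G'$ is clear. For $b\le i\le r-2$, the relations $\rA i$ and $\rB i$ become the corresponding relations for $G'$ with index $\bar\imath$. The two remaining relations for $G'$, with index $\overline{r-1}$, are
\begin{align}
x_{b-1}y_b&=y_{r-1}x_{a-1},\label{eq:seamA}\\
z_{r-1}x_{b-1}&=x_{a-1}z_b.\label{eq:seamB}
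\end{align}
The first holds if both relations \eqref{eq:wrap} are present. So at most one relation of type A for $G'$ is missing. It shares a monomial with the omitted relation of type A for $G$, and is therefore idle by Lemma~\ref{lem:sets}.

The relations $\rB i$ with $b\le i\le r-2$ are forward, so the only one of type B that can be missing is \eqref{eq:seamB}. Suppose that it is not idle. By Lemma~\ref{lem:sets}, both sides are nonzero on $F(P_k)$ for some $b<k<r$. Then $a-1,b-1\in J_k$ and $b\notin P_k$, so \eqref{eq:xi} gives $\xi^{P_k}_{r-1}=1$. The arc $J_k$ omits $r-1$ and contains both its neighbours, so $J_k=I\setminus\{r-1\}$. Thus $\xi^{P_k}=\xi^{P_b}$, and \eqref{eq:xi} gives $P_k=P_b$, which is absurd.
\end{proof}

\section{Moduli interpretations of economic resolutions}\label{sec:main}

\subsection{Local charts}
For a maximal cone $\sigma$ of the economic fan, let $U_\sigma\cong\C^3$ be the corresponding chart of $Y$.

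\begin{Prop}\label{prop:charts}
Suppose that the $f_i$ are distinct and their flag is balanced. There are spanning trees $\Gamma_\sigma$, indexed by the maximal cones of the economic fan, with the following properties.
\begin{enumerate}
\item Normalize the arrows of $\Gamma_\sigma$ to $1$. Then on $T$ every arrow is a monomial in the three coordinates of $U_\sigma$, and these coordinates are themselves three of the arrows.
\item Every semistable coherent constellation is nonzero on all arrows of some $\Gamma_\sigma$.
\end{enumerate}
If the flag is also single-peaked, the following hold for any weak system.
\begin{enumerate}\setcounter{enumi}{2}
\item Modulo the system and the normalization along $\Gamma_\sigma$, every arrow is a monomial in the three arrows of \textup{(i)}.
\item Every semistable solution of the system is nonzero on all arrows of some $\Gamma_\sigma$.
\end{enumerate}
\end{Prop}
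\begin{proof}
We use induction on $r$, starting from the trivial group. Its quiver has one vertex and three loops, the tree has no arrows, and there is nothing to prove. For $r\ge2$ we may assume $P_b=\{0,\dots,b-1\}$ by Lemma~\ref{lem:interval}.

Let $\Gamma_{\sigma_1}$ consist of the forward $x$-arrows, and set them equal to $1$. The forward relations of type A give $y_0=\dots=y_{b-1}$. The other relations of type A then form the chain
\[
x_{r-1}y_0=y_b=y_{b+1}=\dots=y_{r-1}=x_{r-1}y_0,
\]
in which any one equality follows from the rest. Likewise $z_b=\dots=z_{r-1}$, and $z_i=x_{r-1}z_b$ for $i<b$. On $T$ we have $(x_{r-1},y_0,z_b)=(x^r,y/x^a,z/x^b)$. This proves (i) and (iii) for $\sigma_1$.

By Lemma~\ref{lem:sets}, the flag of $\theta'$ is balanced, and it is single-peaked if that of $\theta$ is. For $\sigma\subset\sigma_2$, induction gives a tree $\Gamma'_\sigma$ of primed arrows. Let $\Gamma_\sigma$ be its union with the forward $y$-arrows. Then (i) and (iii) follow from Lemma~\ref{lem:contract} and induction. The cones in $\sigma_3$ are treated in the same way, by Remark~\ref{rem:sym}.

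Let $F$ be as in (ii) or (iv). If its forward $x$-arrows are nonzero, take $\sigma=\sigma_1$. Otherwise, by Proposition~\ref{prop:cover} and symmetry, we may assume that its forward $y$-arrows equal $1$. Its contraction $F'$ is $\theta'$-semistable. In case (ii), $F'$ is coherent by continuity. In case (iv), it solves a weak system by Lemma~\ref{lem:contract}. By induction $F'$ is nonzero along some $\Gamma'_\sigma$, so $F$ is nonzero along $\Gamma_\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The discrepancy of the ray $v=u(k,s)$ is $v(xyz)-1=s-kc/r$. So (i) is Proposition~\ref{prop:rays}.

If $\theta$ is not balanced, (i) gives more than $r-1$ exceptional divisors, so $\yth\not\cong Y$. Suppose that $\theta$ is balanced. By Proposition~\ref{prop:charts}(i), the closure of $T$ in $D(\Gamma_\sigma)$ is $U_\sigma$. By Proposition~\ref{prop:charts}(ii), the stable loci of the $U_\sigma$ form an open cover of $\yth$. Their inclusions into $Y$ agree on $T$, so they glue to a quasi-finite birational morphism $\yth\to Y$. This morphism is proper because $\yth$ is projective over $X$. It is an isomorphism by Zariski's main theorem.

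By Lemmas~\ref{lem:interval} and~\ref{lem:sets}, a balanced flag consists of one of $r$ choices for $P_b$, together with an arbitrary balanced flag for each of the groups of $\sigma_2$ and $\sigma_3$. Induction gives the count in (ii).

If $\mth\cong Y$, then $\mth=\yth$. So $\theta$ is balanced by (ii) and single-peaked by Proposition~\ref{prop:extra}. Conversely, assume both conditions, and apply Proposition~\ref{prop:charts} to the full set of relations. By part (iii) of that proposition, $D(\Gamma_\sigma)$ is a closed subscheme of $U_\sigma$ containing $T$, so it equals $U_\sigma$. By part (iv), the stable loci of these schemes cover $\mth$. Hence $\mth=\yth\cong Y$ as schemes.

Finally, the values of $\theta^*$ are $-b$, taken $a$ times, and $a$, taken $b$ times. As $a$ and $b$ are coprime, no nonempty proper subset has sum zero. So $\theta^*$ is generic. We may take $f_i=-i$, so $P_k=\{0,\dots,k-1\}$. By \eqref{eq:xi}, along the cycle of edges $w_k$ rises by one exactly once and falls by one exactly once. Thus it takes two consecutive values on complementary arcs. Its mean is $kc/r$, so both conditions hold.\qed

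\begin{Rem}\label{rem:Ked}
The parameters in \cite{Jung} are built by adding a large multiple of $\psi$ at each stage of the recursion. So the flag of K\k{e}dzierski's cone is the one for which $P_b=\{0,\dots,b-1\}$ at every stage, with no translation. It is balanced by Lemma~\ref{lem:sets}.

Moreover, each $J_k$ is an arc omitting $r-1$. This is clear for $k=b$. For $k>b$, induction shows that the corresponding set for $G'$ is an arc omitting $\overline{a-1}$. Its preimage in $I$ is an arc which omits $a-1$, and so can contain $r-1$ only as its last element. Since $\xi^{P_k}_{r-1}\ge\xi^{P_k}_{a-1}>0$, the set $J_k$ is this preimage with $r-1$ removed. The case $k<b$ is symmetric. Hence $\mth\cong Y$ on this cone.
\end{Rem}

\section{Economic models of terminal singularities}\label{sec:hyper}

In this section $X=W/G$ is an analytic germ, and all spaces are restricted to a small neighbourhood of the origin of $\C^4/G$. We use two standard results.

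First, by Mori's classification \cite{Mori}, \cite[(6.1)]{Reid}, we have $W=\{\phi=0\}\subset\C^4$, where $W\setminus0$ is smooth and $G$ acts freely on it. In suitable coordinates $x,y,z,t$, one of the following holds:
\begin{itemize}
\item[(M)] $G$ has type $\frac1r(1,a,b,0)$ and $\phi$ is invariant;
\item[(E)] $G$ has type $\frac14(1,1,3,2)$ and $\phi=y^2+z^2+g(x,t)$, where $g\in(x,t)^2$ has weight $2$.
\end{itemize}
Case (E) is $cAx/4$. In both cases $\phi(0,0,0,t)\not\equiv0$, by freeness, and the standard generator of $\omega_W$ has weight $1$.

Second, a general member $D\in|-K_X|$ has a Du Val singularity \cite[(6.3), (6.4)]{Reid}. It is cut out by a function $h$ of weight $1$. By inversion of adjunction \cite[Theorem 5.50]{KM}, every exceptional divisor over $X$ has discrepancy greater than $-1$ for the pair $(X,D)$.

\subsection{The ambient moduli space}
The space $\mth(W)$ is the closed subspace of $\mth(\C^4)$ on which $\phi$ acts as zero. For a ray $v$, let $v(\phi)$ be the least value of $v$ on a monomial of $\phi$, and put
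\[
d(v)=v(xyzt)-1-v(\phi).
\]

\begin{Lem}\label{lem:ambient}
The scheme $H=\sM_{\theta^*}(\C^4)$ is a normal Gorenstein toric 4-fold. The subspace $\sM_{\theta^*}(W)$ is a Cartier divisor containing no exceptional divisor of $H\to\C^4/G$. Every exceptional ray $v$ has $d(v)\in\{\frac1r,\dots,\frac{r-1}r\}$.
\end{Lem}
\begin{proof}
In case (M), invariant functions act on a family of stable constellations by scalars. So for every generic $\theta$,
\begin{equation}\label{eq:product}
\mth(\C^4)=\mth\times\C,\qquad\mth(W)=\{\phi=0\}\subset\mth\times\C .
\end{equation}
By Theorem~\ref{thm:A}, $H$ is smooth. Its exceptional divisors are the products of those of the economic resolution with $\C$. On each of them $\phi$ restricts to $\phi(0,0,0,t)\not\equiv0$. So $v(\phi)=0$, and the $d(v)$ are the coefficients in \eqref{eq:K}.

In case (E) we have $\theta^*=(-3,1,1,1)$, so $H$ is the $G$-Hilbert scheme. Each of its points is a quotient ring of $\C[x,y,z,t]$ and has a monomial basis closed under division, with one monomial of each weight. Up to interchanging $x$ and $y$, the possible bases are the following.
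\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{basis}&\text{coordinates on the chart}&\text{exceptional rays}\\\hline
1,x,x^2,x^3&x^4,\ y/x,\ z/x^3,\ t/x^2&v_1\\
1,x,x^2,z&x^3/z,\ z^2/x^2,\ y/x,\ t/x^2&v_1,v_2'\\
1,x,z^2,z&x^2/z^2,\ z^3/x,\ y/x,\ t/z^2&v_2',v_3\\
1,z^3,z^2,z&z^4,\ x/z^3,\ y/z^3,\ t/z^2&v_3\\
1,x,t,xt&x^2/t,\ t^2,\ y/x,\ z/(xt)&v_1,v_2\\
1,zt,t,z&z^2/t,\ t^2,\ x/(zt),\ y/(zt)&v_2,v_3\\
1,x,t,z&x^2/t,\ xt/z,\ z^2/t,\ zt/x,\ y/x&v_1,v_2,v_2',v_3
\end{array}
\]
Here $m/m'$ is the coefficient of the basis element $m'$ in $m$, and
\begin{gather*}
v_1=\tfrac14(1,1,3,2),\qquad v_2=\tfrac14(2,2,2,0),\\
v_2'=\tfrac14(2,2,2,4),\qquad v_3=\tfrac14(3,3,1,2).
\end{gather*}
In each row the listed coefficients determine the multiplication table by monomial formulas. For instance, call the first four in the last row $p_1,\dots,p_4$. Computing $x^2z$, $xz^2$ and $xt^2$ gives
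\begin{equation}\label{eq:node}
xz=p_1p_4=p_2p_3,\qquad t^2=p_2p_4 .
\end{equation}
Each chart contains the torus. So the first six are $\C^4$, and the last is $\{p_1p_4=p_2p_3\}\times\C$. This proves the first claim.

On a chart whose basis element of weight $2$ is $m$, the subspace $\sM_{\theta^*}(W)$ is given by the single equation $\phi/m=0$. Since $\phi$ contains $y^2$, $z^2$ and a power of $t$, we have $v(\phi)=\frac12,0,1,\frac12$ for $v=v_1,v_2,v_2',v_3$ respectively. These are also the values $v(m)$, so $\phi/m$ vanishes on no exceptional divisor. The corresponding values of $d(v)$ are $\frac14,\frac12,\frac12,\frac34$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
(i) By Lemma~\ref{lem:ambient}, $Y$ is Gorenstein of pure dimension $3$. The morphism $\varphi$ is projective, and it is an isomorphism over $X\setminus0$, where the action is free. No component of $Y$ lies over the origin, since it would be an exceptional divisor of $H$. So $Y$ is irreducible and generically reduced, hence reduced.

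The form
\[
\Omega=\frac{dx\wedge dy\wedge dz\wedge dt}{\phi\,h}
\]
is $G$-invariant, so it is a meromorphic form on $H$. Its order along the exceptional divisor $E_v$ is the integer $d(v)-v(h)$. This is less than $1$, hence at most $0$. The form has no other zeros. Therefore $\operatorname{div}\Omega=-Y-D'$, where $D'$ is an effective Cartier divisor not containing $Y$. If $\eta$ is the residue of $\Omega$ along $Y$, then $\omega_Y$ is locally generated by $h'\eta$, with $h'$ a local equation of $D'$.

On $X$ the form $\eta$ generates $\omega_X(D)$. Its order along an exceptional divisor over $X$ is thus the discrepancy of that divisor for $(X,D)$. This is an integer greater than $-1$. As $Y$ is smooth away from $\varphi^{-1}(0)$, it follows that $h'\eta$ is regular on any resolution $\pi\colon\widetilde Y\to Y$. In other words, the trace map $\pi_*\omega_{\widetilde Y}\to\omega_Y$ is surjective. Its image lies in $\mathfrak c\,\omega_Y$, where $\mathfrak c$ is the conductor of the normalization. So $Y$ is normal, and then the surjectivity says that $Y$ has canonical singularities.

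Adjunction on $H$ gives $K_Y=\varphi^*K_X+\sum_vd(v)E_v|_Y$. The singular locus of $H$ has dimension at most one, so each $E_v|_Y$ is an effective integral divisor. Collecting the terms with $d(v)=i/r$ gives \eqref{eq:K}.

\smallskip
(ii) An equivariant deformation of $W$ over a germ $B$ is given by a family of equations $\phi_\beta$ of the same weight as $\phi$. As in Lemma~\ref{lem:ambient}, the relative moduli space is locally cut out in $H\times B$ by one equation. This equation is a nonzerodivisor on the central fibre, so the family is flat.

Suppose that $W_\beta$ is smooth. At a point with nontrivial stabilizer, equivariance makes $d\phi_\beta$ a multiple of $dt$, so $x,y,z$ are local coordinates. If the stabilizer is $G$, Theorem~\ref{thm:A} applies. The only other possibility is a point of type $\frac12(1,1,1)$ in case (E). Near it the $G$-Hilbert scheme is the Hilbert scheme of the stabilizer, and Theorem~\ref{thm:A} applies with $r=2$.

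\smallskip
(iii) Consider case (M). If $\theta$ is balanced and single-peaked, then $\mth(W)\cong Y$ by \eqref{eq:product} and Theorem~\ref{thm:A}. For any generic $\theta$, \eqref{eq:product} shows that $\mth(W)$ and $\mth$ have the same reduced fibre over the origin. For $Y$ this fibre is a union of $r-1$ surfaces. If $\theta$ is not balanced, it contains at least $r$ irreducible surfaces by Proposition~\ref{prop:rays}. If $\theta$ is not single-peaked, it has dimension at least $3$ by Proposition~\ref{prop:extra}.

Consider case (E). The parameter $\theta$ is also generic for $\C^3=\{t=0\}$, so no $\theta_i$ is zero by Lemma~\ref{lem:flag}. Tensoring constellations with a character translates $\theta$, and dualizing them replaces $\theta_i$ by $-\theta_{-i}$. Neither operation changes the moduli space over $X$. This leaves three patterns of signs for $(\theta_0,\dots,\theta_3)$.

For $(-,+,+,+)$, the moduli space is the $G$-Hilbert scheme of $W$, which is $Y$.

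For $(-,+,-,+)$, we have $P_2=J_2=\{0,2\}$. Proposition~\ref{prop:extra} gives a 3-dimensional family of stable constellations with $t=0$. Their nonzero arrows all go from $\{0,2\}$ to $\{1,3\}$, so they are killed by $\phi\in(x,y,z,t)^2$. The fibre of $\mth(W)$ over the origin has dimension at least $3$, so $\mth(W)\not\cong Y$.

For $(-,-,+,+)$, suppose that $\mth(W)\cong Y$. In a stable constellation, each of the vertices $0,1$ is the start of a nonzero path ending in $\{2,3\}$, and each of $2,3$ is the end of a nonzero path starting in $\{0,1\}$. So there are two nonzero paths matching $\{0,1\}$ bijectively with $\{2,3\}$. The product of their monomials is a nonconstant invariant $m$. Every nonconstant invariant monomial $m'$ is the product of two monomials of weights $(3,1)$ or $(2,2)$, so it also comes from a matching by two paths. The ratio of the values of the two matchings does not depend on the choice of basis. It is regular near the given point and equals $m'/m$. Hence the maximal ideal $\mathfrak m$ of $X$ generates a locally principal ideal on $Y$.

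On the last chart of the table, however, $\mathfrak m$ generates $(xz,t^2)=p_4\cdot(p_1,p_2)$, by \eqref{eq:node}. The origin of this chart lies on $Y$, and the linear part of the equation $\phi/t$ there is $p_3+\lambda p_1$ for a constant $\lambda$. So $p_1$ and $p_2$ are independent in the cotangent space of $Y$, and the ideal is not principal. This contradiction completes the proof.\qed

\section{Examples}\label{sec:examples}

\begin{Eg}[Type $\frac1r(1,1,r-1)$]
Here $c=1$ and $w_k(i)=[i\in P_k]$. All $r!$ flags are balanced, so $\yth$ is always the economic resolution. A flag is single-peaked exactly when every $P_k$ is a cyclic interval, and there are $r\,2^{r-2}$ such flags. For $r=4$, the generic parameter $\theta=(-3,2,-1,2)$ has $P_2=\{0,2\}$. Then $\yth\cong Y$, but $\mth$ is reducible.
\end{Eg}

\begin{Eg}[Type $\frac17(1,3,4)$]
Here $c=5$ and
\[
w_k(i)=k-|P_k\cap\{i+1,i+4\}| .
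\]
A flag is balanced exactly when $P_4$ consists of four consecutive residues. This gives $7\cdot4!\cdot3!=1008$ of the $5040$ flags. A balanced flag is single-peaked exactly when neither $P_2$ nor the complement of $P_5$ has the form $\{i,i+2\}$. This leaves $7\cdot16\cdot4=448$ flags with $\mth\cong Y$.

List the indices by decreasing $f_i$. K\k{e}dzierski's cone is $0,3,2,1,6,5,4$, and $\theta^*$ is $0,1,2,3,4,5,6$. The $G$-Hilbert scheme is $0,3,6,2,5,1,4$, with $s_k=\min(k,5)$. It has two additional exceptional divisors, of discrepancies $8/7$ and $10/7$.
\end{Eg}

\begin{Eg}[Type $cA/2$]\label{eg:sharp}
Let $W=\{yz=x^2+t^n\}$ with the action $\frac12(1,1,1,0)$. There are two chambers, and both give the economic model $Y$. In the coordinates $u=x^2$, $y'=y/x$, $z'=z/x$ and $t$, it has equation
\[
u(y'z'-1)=t^n .
\]
The divisor $E_1=\{u=0\}$ is $n$ times a prime divisor; it is the limit of the $n$ exceptional planes over a smoothing of $W$. For $n\ge2$ there is a curve of $A_{n-1}$ singularities. So no generic parameter gives a terminal model, and the assertion about singularities in Theorem~\ref{thm:B} is sharp.
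\end{Eg}

\end{document}
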